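# A short proof of the order conditions and the order barrier for Runge–Kutta schemes for BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chassagneux and Crisan showed that Runge–Kutta schemes for backward stochastic differential equations (BSDEs) reach order $p$ with $p$ stages when $p\le3$, and that no explicit four-stage scheme has order four. We give a short proof of both results under their hypotheses, including the necessity of the order conditions. It uses only Itô's formula, the Itô isometry and linear algebra.

## 1. Previous work and what is new

The results are Theorems 1.3–1.7 of Chassagneux and Crisan [CC]. Their proof uses the multi-index Itô–Taylor expansion and the moment lemmas for iterated integrals of [KP]. It expands each stage in turn, separately for schemes with one, two, three and four stages. For the barrier it then quotes from [B] the theorem that $c_4=1$ in a classical four-stage method of order four, together with the explicit solution of the three-stage order equations.

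Chassagneux, Chen and Frikha [CCF] refer back to these computations. Fang, Qiu and Zhao [FQZ] obtain conditions of every order by a calculus of trees, for a different class of schemes. In that class $Y$ and $Z$ share one tableau, the nodes are distinct and less than $1$, and the forward process is $X_0+\sigma W$. There the classical theorem $c_4=1$ immediately rules out four stages. This argument does not apply to the class of [CC], where $c_4=1$ is allowed and $Z$ has its own coefficients. I know of no other proof for that class.

The present proof makes three simplifications.

1. One telescoping application of Itô's formula replaces the theory of iterated integrals (§3).
2. One error recursion replaces the separate stage calculations (§4). Tracking stage defects is standard for Runge–Kutta methods (see [HO]), and [FQZ] also argue by induction on the stages. No trees are needed here, because the recursion is linear to the accuracy required.
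3. The barrier follows from the independence of three vectors (§6). We solve no order equations, quote no theorem on ODE methods, and need no case distinction for coincident nodes.

The statement also becomes slightly stronger. The conditions for $p\le3$ cover any number of stages, explicit or implicit, and the barrier uses only part of the original nondegeneracy hypothesis.

For $p\ge5$, [CC] state no theorem and simply refer to Butcher's barrier for ODEs. We add nothing to that remark.

## 2. Statement

Let $W$ be a $d$-dimensional Brownian motion, $X$ a diffusion driven by $W$ with Lipschitz coefficients, and $f$ a Lipschitz function. Write $E_t=E[\,\cdot\mid\mathcal F_t]$. Fix a family $\mathcal U$ of square-integrable solutions of

$$Y_t=g(X_T)+\int_t^Tf(Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,$$

obtained by varying $g$ while $X$ and $f$ stay fixed.

### Weights

For bounded measurable $\psi:[0,1]\to\mathbb R^d$, define componentwise

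$$H^\psi_{t,\tau}=\frac1\tau\int_0^\tau\psi(s/\tau)\,dW_{t+s},\qquad H^\psi_{t,0}=0.$$

Write $\psi\in\mathcal B^m$ if each component satisfies $\int_0^1\psi^\ell P=P(0)$ for every polynomial $P$ of degree at most $m$. For $m=-1$ there is no condition.

### Schemes

Put $N=q+1$. A $q$-stage scheme has nodes $0=c_1<c_2\le\dots\le c_N=1$ and lower triangular $N\times N$ matrices $a,\alpha$ with

$$\alpha_{jk}=0\ \text{ unless }c_k<c_j,\qquad \sum_ka_{jk}=\sum_k\alpha_{jk}=c_j\quad(j\le q).\tag{1}$$

The last rows of $a$ and $\alpha$ are called $b$ and $\beta$. In particular,

$$\beta_j=0\quad\text{whenever }c_j=1.\tag{2}$$

Consider a step $[t_i,t_{i+1}]$ of length $h=h_i$ in a partition $\pi=\{0=t_0<\dots<t_n=T\}$ of mesh $|\pi|$. Put $\theta_j=t_{i+1}-c_jh$. The scheme maps the input $(y_1,z_1)$ to the output $(y_N,z_N)$ by

$$
\begin{aligned}
y_j&=E_{\theta_j}\Big[y_1+h\sum_ka_{jk}f(y_k,z_k)\Big],\\
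z_j&=E_{\theta_j}\Big[H_jy_1+h\sum_k\alpha_{jk}H_{jk}f(y_k,z_k)\Big],\qquad 2\le j\le N,
\end{aligned}\tag{3}
$$

where $H_j=H^{\psi_j}_{\theta_j,c_jh}$ and $H_{jk}=H^{\phi_j}_{\theta_j,(c_j-c_k)h}$. The first condition in (1) loses no generality, since $H_{jk}=0$ when $c_k=c_j$. The scheme is *explicit* if $a$ has zero diagonal. Implicit stages are well defined for small $h$, by contraction.

### Order

Start each step from the exact value $(Y_{t_{i+1}},Z_{t_{i+1}})$, and set

$$\Delta^Y_j=y_j-Y_{\theta_j},\qquad\Delta^Z_j=z_j-Z_{\theta_j},\qquad
\mathcal T(\pi)=\sum_ih_i\,E\big[|\Delta^Y_N/h_i|^2+|\Delta^Z_N|^2\big].$$

As in [CC], the scheme has *order $p$* if, for each solution in $\mathcal U$, we have $\mathcal T(\pi)\le C|\pi|^{2p}$ for all sufficiently fine partitions.

### Hypotheses

For an Itô process $V$ with continuous coefficients, define $LV$ and $DV$ by

$$dV=LV\,dt+DV\cdot dW.$$

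These coefficients are unique, so $L$ and $D$ are linear operators. We have $LY=-f(Y,Z)$ and $DY=Z$. Call $V$ *$m$-smooth* if every word of length $1,\dots,m$ in $L,D^1,\dots,D^d$ can be applied to $V$ and gives a bounded continuous process.

**$(R_p)$** Every $Y\in\mathcal U$ is $(p+1)$-smooth, $\psi_j\in\mathcal B^{p-1}$ and $\phi_j\in\mathcal B^{p-2}$. Moreover $f\in C^3_b$ if $p=3$, and $f\in C_b^5$ if $p=4$.

Here $C^k_b$ means that the derivatives of orders $1,\dots,k$ are bounded and continuous. With the partial derivatives $f_y,f_z$ evaluated at $(Y,Z)$, put

$$w=L^2Y,\qquad BV=f_z\cdot DV.$$

Call an expression *nonzero* if, for some solution in $\mathcal U$, it is not the zero process. Call expressions *independent* if every nontrivial linear combination with constant coefficients is nonzero.

- **$(N_1)$** $LY$ is nonzero.
- **$(N_2)$** $(N_1)$ holds, and $w$ and $DLY$ are nonzero.
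- **$(N_3)$** $(N_2)$ holds, $Dw$ is nonzero, and $Lw,\ f_yw,\ Bw$ are independent.
- **$(N_4)$** $DLY$ is nonzero, and $L^2w,\ LBw,\ BLw,\ B^2w$ are independent.

For $j\le q$ put

$$r_j=\sum_k\alpha_{jk}c_k-\tfrac12c_j^2,\qquad \bar r_j=\sum_ka_{jk}c_k-\tfrac12c_j^2 .$$

The order conditions are

$$
\begin{aligned}
(C_1)\quad&\textstyle\sum b_j=1;\\
(C_2)\quad&\textstyle\sum b_jc_j=\frac12,\quad\sum\beta_j=1;\\
(C_3)\quad&\textstyle\sum b_jc_j^2=\frac13,\quad\sum\beta_jc_j=\frac12,\quad\sum_{j\le q}b_j\bar r_j=0,\quad\sum_{j\le q}b_jr_j=0.
\end{aligned}
$$

> **Theorem.** In each statement about order $p$, assume $(R_p)$.
>
> **(a)** For $p\le3$, conditions $(C_1),\dots,(C_p)$ imply order $p$. Under $(N_p)$ they are also necessary. If $f_z=0$, the same holds with $Bw$ removed from $(N_3)$ and the last condition removed from $(C_3)$.
>
> **(b)** Explicit $p$-stage schemes of order $p$ exist for $p=1,2,3$. Under $(N_3)$, no two-stage scheme, even an implicit one, has order three.
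>
> **(c)** If $f_y=0$ and $(N_4)$ holds, no explicit four-stage scheme has order four.

### Comparison with [CC]

There $Y_t=u(t,X_t)$, and by Itô's formula our $L,D^\ell$ are their $L^{(0)},L^{(\ell)}$. So their hypothesis $(\mathbf Hr)_p$ and their choice of weights give $(R_p)$.

Their $(\mathbf Ho)_p$ requires the expressions above to be nonzero at time $T$, so it implies $(N_p)$. As in their proofs, their symbol $g^\alpha$ stands for $u^\alpha(T,\cdot)$. The four processes in $(N_4)$ are the four terms in the last display of $(\mathbf Ho)_4$.

Part (a) with $q\le3$ and part (b) give their Theorems 1.3–1.6. For example, for an explicit three-stage scheme the last two conditions in $(C_3)$ become $b_3a_{32}c_2=b_3\alpha_{32}c_2=1/6$. Part (c) is their Theorem 1.7.

We follow their proofs in correcting two misprints: an extra factor $c_j$ in Definition 1.1, and $(\mathbf Hr)_1$ in place of $(\mathbf Hr)_2$ in Theorem 1.3(ii).

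## 3. A Taylor formula

Throughout, $O(h^\gamma)$ denotes a random variable bounded almost surely by $Ch^\gamma$, with $C$ independent of the step and the partition.

**Lemma 1.** Let $V$ be square integrable and $(m+1)$-smooth, with $m\ge0$. Let $\psi\in\mathcal B^{m-1}$ and $\tau>0$. Then

$$E_tV_{t+\tau}=\sum_{k\le m}\frac{\tau^k}{k!}L^kV_t+O(\tau^{m+1}),\tag{4}$$

$$E_t[H^\psi_{t,\tau}V_{t+\tau}]=\sum_{k<m}\frac{\tau^k}{k!}DL^kV_t+O(\tau^m).\tag{5}$$

*Proof.* Apply Itô's formula to $s\mapsto\sum_{k\le m}\frac{(\tau-s)^k}{k!}L^kV_{t+s}$. The drift telescopes to $\frac{(\tau-s)^m}{m!}L^{m+1}V_{t+s}$, so

$$V_{t+\tau}=\sum_{k\le m}\frac{\tau^k}{k!}L^kV_t+\int_0^\tau G_s\cdot dW_{t+s}+O(\tau^{m+1}),\qquad G_s=\sum_{k\le m}\frac{(\tau-s)^k}{k!}DL^kV_{t+s}.$$

Taking $E_t$ proves (4).

Now multiply by $H=H^\psi_{t,\tau}$, which satisfies $E_tH=0$ and $E_t|H|\le C\tau^{-1/2}$. The Itô isometry gives, componentwise,

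$$E_t[HV_{t+\tau}]=\frac1\tau\int_0^\tau\psi(s/\tau)\,E_tG_s\,ds+O(\tau^{m+1/2}).$$

The term $k=m$ of $G_s$ is $O(\tau^m)$. For $k<m$, apply (4) to the $(m-k)$-smooth process $DL^kV$. This gives $E_tG_s=P(s)+O(\tau^m)$, where

$$P(s)=\sum_{k+l<m}\frac{(\tau-s)^ks^l}{k!\,l!}L^lDL^kV_t.$$

Since $\deg P<m$, averaging against $\psi$ returns $P(0)$, which is the sum in (5). ∎

We need two more consequences of Itô's formula, both by induction on $m$. Products of bounded $m$-smooth processes are $m$-smooth, and so are $C_b^{2m}$ functions of $m$-smooth processes. Hence under $(R_p)$ with $p\in\{3,4\}$, the processes $f_yw$ and $Bw$ are bounded and $(p-2)$-smooth. For $p=4$, the processes $BLw$ and $B^2w$ are bounded and $1$-smooth.

## 4. The error recursion

Assume $(R_p)$ with $p\le4$. Put $e_k=f(y_k,z_k)-f(Y_{\theta_k},Z_{\theta_k})$, so that

$$f(y_k,z_k)=-LY_{\theta_k}+e_k.$$

Substitute this in (3), and apply Lemma 1 to $Y$ with $m=p$ and to $LY$ with $m=p-1$. We obtain

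$$\Delta_j^Y=\sum_{m=1}^{p}h^m\bar\rho_{m,j}L^mY+h\sum_ka_{jk}E_{\theta_j}e_k+O(h^{p+1}),\tag{6}$$

$$\Delta_j^Z=\sum_{m=1}^{p-1}h^m\rho_{m,j}DL^mY+h\sum_k\alpha_{jk}E_{\theta_j}[H_{jk}e_k]+O(h^p).\tag{7}$$

In a formula for stage $j$, processes are evaluated at $\theta_j$. The coefficients are

$$\rho_{m,j}=\frac{c_j^m}{m!}-\sum_k\alpha_{jk}\frac{(c_j-c_k)^{m-1}}{(m-1)!},$$

and $\bar\rho_{m,j}$ is the same with $a$ in place of $\alpha$. They have two properties.

- For $j\le q$, (1) gives $\rho_{1,j}=\bar\rho_{1,j}=0$, $\rho_{2,j}=r_j$ and $\bar\rho_{2,j}=\bar r_j$.
- The number $\bar\rho_{m,N}$ is the quadrature error $\int_0^1P-\sum b_kP(c_k)$ for $P(x)=(1-x)^{m-1}/(m-1)!$. Thus $\bar\rho_{1,N}=\dots=\bar\rho_{m,N}=0$ says that $b$ is exact on polynomials of degree less than $m$. The same holds for $\rho$ and $\beta$.

**Internal stages.** Since $E_{\theta_j}|H_{jk}|\le Ch^{-1/2}$,

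$$\xi=O(h^\gamma)\quad\Longrightarrow\quad hE_{\theta_j}[H_{jk}\xi]=O(h^{\gamma+1/2}).\tag{8}$$

Also $|e_j|\le C(|\Delta_j^Y|+|\Delta_j^Z|)$. Induction on $j$ in (6) and (7), absorbing the diagonal term $ha_{jj}e_j$ for small $h$, gives

$$\Delta^Y_j,\ \Delta_j^Z,\ e_j=O(h^{\min(p,2)})\qquad(j\le q).\tag{9}$$

For $p\ge3$, Taylor's formula therefore makes the recursion linear:

$$e_j=f_y\Delta_j^Y+f_z\cdot\Delta_j^Z+O(h^4)\qquad(j\le q).\tag{10}$$

A second induction gives, for $p\ge3$,

$$e_j=h^2(\bar r_jf_yw+r_jBw)+O(h^3)\qquad(j\le q).\tag{11}$$

Indeed, suppose (11) holds for all $k<j$. By (5) with $m=0$ and by (8), the sum over $k$ in (7), with its factor $h$, is $O(h^3)$. The corresponding term of (6) is $O(h^3)$ by (9). Now apply (10).

**The last stage.** Put $\tilde\Delta=\Delta_N^Y-hb_Ne_N$. Since $|e_N|\le C(|\Delta^Y_N|+|\Delta^Z_N|)$, the quantities

$$|\Delta_N^Y|/h+|\Delta_N^Z|\qquad\text{and}\qquad|\tilde\Delta|/h+|\Delta_N^Z|$$

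are within a constant factor of each other for small $h$. So we may replace $\Delta^Y_N$ by $\tilde\Delta$ in the definition of order.

**Lemma 2.** Suppose that a scheme has order $p$ and that

$$(\tilde\Delta/h,\ \Delta_N^Z)=\sum_{m<p}h^mK_m(t_i)+O(h^{p-1/2}),$$

where the $K_m$ are bounded continuous processes independent of $\pi$. Then every $K_m$ is zero.

*Proof.* Let $K_m$ be the first that is not. On uniform partitions, convergence of Riemann sums gives

$$h^{-2m}\sum_ih\,E\big|(\tilde\Delta/h,\Delta_N^Z)\big|^2\longrightarrow\int_0^TE|K_m(t)|^2dt>0.$$

Since $m<p$, this contradicts order $p$. ∎

## 5. Proof of (a) and (b)

Let $p\le3$. Take $j=N$ in (6) and (7). Use (8) and (9), together with (11) and Lemma 1 when $p=3$. This gives

$$
\begin{aligned}
\tilde\Delta&=\sum_{m=1}^ph^m\bar\rho_{m,N}L^mY+\mathbf 1_{\{p=3\}}\,h^3\sum_{j\le q}b_j(\bar r_jf_yw+r_jBw)+O(h^{p+1}),\\
\Delta_N^Z&=\sum_{m=1}^{p-1}h^m\rho_{m,N}DL^mY+O(h^p).
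\end{aligned}
$$

Conditions $(C_1),\dots,(C_p)$ say exactly that the coefficient of each displayed process vanishes, so they imply order $p$. Conversely, Lemma 2 and $(N_p)$ force these coefficients to vanish. If $f_z=0$, the term $Bw$ is absent. This proves (a).

For (b), take $\alpha=a$ and use these classical methods, which satisfy the conditions:

- Euler: $b=(1,0)$.
- Midpoint: $c_2=a_{21}=\frac12$ and $b=(0,1,0)$.
- Heun: $c_2=a_{21}=\frac13$, $c_3=a_{32}=\frac23$, $a_{31}=0$ and $b=(\frac14,0,\frac34,0)$.

Finally let $q=2$. Since $r_1=0$ and $r_2=-c_2^2/2\ne0$, the last condition in $(C_3)$ forces $b_2=0$. Then $(C_2)$ gives $b_3=\frac12$ and $(C_3)$ gives $b_3=\frac13$, which is impossible. ∎

## 6. Proof of the barrier (c)

Suppose that an explicit four-stage scheme has order four, with $f_y=0$. Since $b_5=\beta_5=0$, we regard $b,\beta,c,r$ and $\rho_3=(\rho_{3,j})_{j\le4}$ as vectors in $\mathbb R^4$. Put $A=(\alpha_{jk})_{j,k\le4}$. Products and powers of vectors are componentwise, and a dot denotes the scalar product.

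### The conditions

By (11), $e_k=h^2r_kBw+O(h^3)$. Substitute this in (7), using (5) with $m=1$ and (8). For $j\le5$,

$$\Delta_j^Z=h\rho_{1,j}DLY+h^2\rho_{2,j}Dw+h^3\Big(\rho_{3,j}DLw+\sum_{k\le4}\alpha_{jk}r_k\,DBw\Big)+O(h^{7/2}).\tag{12}$$

By (10), for $j\le4$,

$$e_j=h^2r_jBw+h^3\big(\rho_{3,j}BLw+(Ar)_jB^2w\big)+O(h^{7/2}).$$

Substitute this in (6), using (4):

$$
\begin{aligned}
\Delta_5^Y={}&\sum_{m=1}^4h^m\bar\rho_{m,5}L^mY+h^3(b\cdot r)Bw\\
&+h^4\Big[\big(b\cdot(1-c)r\big)LBw+(b\cdot\rho_3)BLw+(b\cdot Ar)B^2w\Big]+O(h^{9/2}).
\end{aligned}\tag{13}
$$

By Lemma 2, the coefficient of each integer power of $h$ vanishes in (13), and in (12) with $j=5$.

Within each of these coefficients, the processes are independent. For $DLY$ this is assumed. Any other relation would give a relation among $L^2w,LBw,BLw,B^2w$, contrary to $(N_4)$. In (13), apply a suitable power of $L$. In (12), take the scalar product with $f_z$, and for the $h^2$ term then apply $L$.

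All the numerical coefficients therefore vanish:

$$b\text{ is exact in degree}\le3,\qquad\beta\text{ is exact in degree}\le2,\tag{14}$$

$$b\cdot r=b\cdot cr=b\cdot\rho_3=b\cdot Ar=\beta\cdot r=0.\tag{15}$$

### The contradiction

**Step 1. The vectors $c,c^2,r$ form a basis of $S=\{v\in\mathbb R^4:v_1=0\}$.**

All three lie in $S$. Suppose that $cQ(c)+\nu r=0$, where $Q$ is a polynomial of degree at most one. Take the scalar product with $bQ(c)$. By (14) and (15),

$$\int_0^1xQ(x)^2\,dx=0.$$

Thus $Q=0$. Then $\nu=0$, since $r_2=-c_2^2/2\ne0$.

**Step 2. For every $v\in S$,**

$$\beta\cdot v=b\cdot v\qquad\text{and}\qquad b\cdot Av=b\cdot(1-c)v.\tag{16}$$

It suffices to check the basis. The first identity is immediate from (14) and (15). For the second, the definitions of $r$ and $\rho_3$, with (1), give

$$Ac=\tfrac12c^2+r,\qquad Ac^2=\tfrac13c^3+2cr-2\rho_3.$$

So both sides equal $\frac16$ for $v=c$, both equal $\frac1{12}$ for $v=c^2$, and both vanish for $v=r$.

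**Step 3.** Let $j$ be the largest index with $b_j\ne0$. Since $b\cdot c=\frac12$, we have $j\ge2$, so the $j$th unit vector $v$ lies in $S$. As $A$ is strictly lower triangular, $b\cdot Av=0$. The second identity in (16) therefore gives $c_j=1$. The first gives $\beta_j=b_j\neq0$. This contradicts (2). ∎

The conclusions in (16) have classical counterparts: Butcher's simplifying identity for four-stage methods of order four, and the absence of a four-stage embedded pair of orders 4 and 3 (see [B, §322] and [HNW, §§II.1, II.4]). Here both come from Step 1.

## 7. Two complements

The proof of the Theorem is complete and uses nothing in this section.

### The hypotheses of the barrier can be met

Take $d=1$, $dX=-X\,dt+dW$ and $f(y,z)=z$, so that $B=D$. Put

$$\zeta=\mathrm i e^t,\qquad Y=\exp(\zeta X-\zeta-\zeta^2/4).$$

Then $Y$ is bounded and $dY=\zeta Y(dW-dt)$, so its real and imaginary parts solve the BSDE. For a polynomial $P$,

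$$D\big(P(\zeta)Y\big)=\zeta P(\zeta)Y,\qquad L\big(P(\zeta)Y\big)=\zeta(P'-P)(\zeta)Y.$$

Hence both solutions are smooth to every order, and $DLY=-\zeta^2Y$. The processes $L^2w,LBw,BLw,B^2w$ equal $Y$ times, respectively,

$$\zeta^4-6\zeta^3+7\zeta^2-\zeta,\qquad-\zeta^4+4\zeta^3-2\zeta^2,\qquad-\zeta^4+3\zeta^3-\zeta^2,\qquad\zeta^4-\zeta^3.$$

These polynomials are linearly independent, so $(N_4)$ holds.

### From order to convergence

For completeness we include the usual stability argument, following [CC, Theorems 1.1–1.2]. Here, and only here, we assume $h_i\le\kappa h_{i+1}$ for a fixed $\kappa\ge1$.

Compare two runs of the scheme. In the second, add square-integrable $\mathcal F_{t_i}$-measurable perturbations $(h_i\xi_i,\xi_i')$ to the output at $t_i$. Write $\|\cdot\|$ for the $L^2$ norm and put $\eta_i=\|\xi_i\|^2+\|\xi'_i\|^2$. Let $\mathsf y_i,\mathsf z_i$ be the norms of the differences between the runs at $t_i$.

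**Proposition.** For Lipschitz $f$ and small $|\pi|$,

$$\max_i\mathsf y_i^2+\sum_{i<n}h_i\mathsf z_i^2\le C\Big(\mathsf y_n^2+h_{n-1}\mathsf z_n^2+\sum_{i<n}h_i\eta_i\Big).$$

The exact solution is a perturbed run with $\sum h_i\eta_i=\mathcal T(\pi)$. So a scheme of order $p$, started from $(Y_T,Z_T)$, has squared global error $O(|\pi|^{2p})$.

*Proof.* Fix a step. Let $\delta$ be the difference of the inputs $y_1$, and put $\sigma=\|\delta-E_{t_i}\delta\|$. Since $H_j$ is conditionally centred, the conditional Cauchy–Schwarz inequality gives $\|E_{\theta_j}[H_j\delta]\|\le Ch^{-1/2}\sigma$.

Let $F$ be the largest norm of a difference of stage values of $f$. By (3),

$$F\le C(\mathsf y_{i+1}+\mathsf z_{i+1}+h^{-1/2}\sigma+h^{1/2}F),$$

so $hF^2\le C(h\mathsf y_{i+1}^2+h\mathsf z_{i+1}^2+\sigma^2)$ for small $h$. For $h\le\varepsilon\le1$, (3) and Young's inequality give

$$
\begin{aligned}
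\mathsf y_i^2&\le(1+h/\varepsilon)(\mathsf y_{i+1}^2-\sigma^2)+C_0\varepsilon h(F^2+\eta_i),\\
h\mathsf z_i^2&\le C_0(\sigma^2+\varepsilon hF^2+h\eta_i),
\end{aligned}
$$

with $C_0$ independent of $\varepsilon$. Add $\lambda=1/(2C_0)$ times the second inequality to the first, and insert the bound on $hF^2$. For a sufficiently small fixed $\varepsilon$, the coefficient of $\sigma^2$ is nonpositive and

$$\mathsf y_i^2+\lambda h_i\mathsf z_i^2\le(1+Ch_i)\mathsf y_{i+1}^2+\tfrac\lambda2h_{i+1}\mathsf z_{i+1}^2+Ch_i\eta_i,$$

where $h_n:=h_{n-1}$. Sum over $i\ge k$ and apply the discrete Gronwall lemma. ∎

Some restriction on adjacent steps is necessary for this estimate, although [CC] do not state one. For explicit Euler with $f=z$, the single perturbation $\xi'_{i+1}=1$ gives $\mathsf y_i=h_i$. The estimate then forces $h_i^2\le Ch_{i+1}$.
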